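\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bS}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{Point-vortex equilibria on closed surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of D'Aprile and Esposito on equilibria of
point-vortices interacting with fixed singular sources on a closed surface
$\Sigma$. It covers $\bS^2$, $\RP^2$ and all other surfaces, and includes the
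stability of the critical value. The vortices are deformed by flows of $\Sigma$
itself, so they never collide and no blow-up analysis is needed. As a by-product,
we show that the inequalities required on $\bS^2$ and $\RP^2$ are not needed for
existence once the number of sources exceeds the Euler characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a smooth closed connected surface, orientable or not, and let
$G$ be the Green's function of $-\Delta_g$. Fix a set $P=\{p_1,\dots,p_\ell\}$ of
$\ell$ points of $\Sigma$, positive numbers $\alpha_1,\dots,\alpha_\ell$ and
$\Gamma_1,\dots,\Gamma_N$, and a function $R\in C^1(\Sigma^N)$. We look for
critical points of
\begin{equation}\label{H}
\cH(\bx)=\sum_{j\ne k}\Gamma_j\Gamma_kG(\xi_j,\xi_k)
-\sum_{i=1}^\ell\alpha_i\sum_{j=1}^N\Gamma_jG(\xi_j,p_i)+R(\bx)
\end{equation}
in
\[
\cM=\{\bx=(\xi_1,\dots,\xi_N)\in(\Sigma\setminus P)^N:\
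\xi_j\neq\xi_k\text{ for }j\ne k\}.
\]
For a suitable $R$, this is the Kirchhoff--Routh energy of $N$ vortices of
strengths $\Gamma_j$ moving among fixed vortices of strengths $-\alpha_i/2$. The
difficulty is that $\cH$ can stay bounded while several vortices collapse onto a
source.

\medskip
D'Aprile and Esposito (\cite{DE}) proved three existence theorems for \eqref{H},
with $R(\bx)=\sum_jh(\xi_j)$ and $h\in C^1(\Sigma)$, building on work in planar
domains (\cite{Dap,DKM}). To state them, set $\cN=\{1,\dots,N\}$ and
\[
\Gamma(J)=\sum_{j\in J}\Gamma_j,\qquad
Q(J)=\sum_{j,k\in J,\ j\ne k}\Gamma_j\Gamma_k\qquad\text{for }J\subset\cN.
\]
All three rest on the condition
\begin{equation}\label{compact}
Q(J)\ne\alpha_i\Gamma(J)\qquad
\text{for all $i=1,\dots,\ell$ and all nonempty $J\subset\cN$.}
\end{equation}
On most surfaces nothing else is required.

\begin{theorem}\label{th1}
Suppose that $\Sigma$ is homeomorphic to neither $\bS^2$ nor $\RP^2$. Under
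\eqref{compact}, $\cH$ has a critical point.
\end{theorem}

\noindent On the projective plane, one source is assumed to be strong enough for
all the vortices.

\begin{theorem}\label{th2}
Suppose that $\Sigma$ is homeomorphic to $\RP^2$. Under \eqref{compact} and
\begin{equation}\label{proj}
Q(\cN)\le\alpha_i\Gamma(\cN)\qquad\text{for some }i,
\end{equation}
$\cH$ has a critical point.
\end{theorem}

\noindent On the sphere, each vortex is assigned to two sources. Choose a map $r$
of $\{1,\dots,\ell\}$ into itself with no fixed point, and a partition
$\cN=\cN_1\cup\dots\cup\cN_\ell$ in which empty parts are allowed. Put
\[
\tilde\cN_i=\cN_i\cup\bigcup_{m:\,r(m)=i}\cN_m .
\]

\begin{theorem}\label{th3}
Suppose that $\Sigma$ is homeomorphic to $\bS^2$ and $\ell\ge2$. Under
\eqref{compact} and
\begin{equation}\label{sph}
Q(\tilde\cN_i)\le\alpha_i\Gamma(\tilde\cN_i)\qquad\text{for all }i,
\end{equation}
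$\cH$ has a critical point.
\end{theorem}

\noindent In \cite{DE} the inequalities \eqref{proj} and \eqref{sph} are strict.
By \eqref{compact}, this makes no difference for nonempty sets.

\medskip
For unit strengths, $\cH$ also locates the blow-up points of the singular
mean-field equation, and the construction of solutions in \cite{EF} requires
critical points that survive perturbation. Following \cite{EF}, we call a
critical value $c$ \emph{$C^1$-stable} if the set $K_c$ of critical points at
level $c$ is compact and, for each open $U$ with $K_c\subset U\subset\cM$, every
function close enough to $\cH$ in $C^1(U)$ has a critical point in $U$.

\begin{theorem}\label{th4}
Under the assumptions of Theorem \ref{th1}, \ref{th2} or \ref{th3}, $\cH$ has a
$C^1$-stable critical value.
\end{theorem}

\noindent For unit strengths $Q(J)/\Gamma(J)=\#J-1$, and we recover
\cite[Theorem 1.4]{DE}.

\medskip
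The proof in \cite{DE} is a max-min argument in a truncated domain
$\mathcal D\subset\subset\cM$. Constrained critical points on $\partial\mathcal D$
are excluded by a blow-up analysis, which sorts the colliding vortices by scale.
Later, Ahmedou, Bartsch and Fiernkranz (\cite{ABF}) treated free vortices of
arbitrary signs on surfaces other than $\bS^2$ and $\RP^2$. They avoid the
truncation by following the gradient flow, which is incomplete. This requires a
gradient estimate of Kuhl (\cite{Kuhl}) and an analysis of the flow lines that
approach a collision.

Our proof needs neither analysis. Near a collision, we dilate one whole cluster
of vortices. This changes $\cH$ at a rate tending to a nonzero constant, whatever
the scales inside the cluster. We then use these dilations, in place of the
gradient, to build the deformation. Since they come from smooth vector fields on
$\Sigma$, at each instant all the vortices and all the sources obey one and the
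same differential equation on $\Sigma$. Collisions are therefore excluded by
uniqueness of solutions.

The other ingredients have earlier sources. The dilation formula is the classical
virial identity, which \cite{DE} applies scale by scale. Patching vector fields
that preserve a singular set is familiar from Thom's isotopy lemma (\cite{Thom}).
The circle-valued maps, and the fibers meeting at an angle at the sources, come
from \cite{DE}. The use of a torus of disjoint loops comes from \cite{ABF}. We
replace the ordering of the sources and the case analysis that \cite{DE} needs on
$\bS^2$ by the planarity of one graph. No result of these papers is used in the
proofs.

\medskip
Rotating a cluster, as well as dilating it, gives a by-product. Let
$\ind(\nabla\cH)$ denote the total Poincar\'e--Hopf index of $\nabla\cH$ in $\cM$.

\begin{theorem}\label{th5}
Under \eqref{compact} alone,
$\ind(\nabla\cH)=\prod_{k=0}^{N-1}(\chi(\Sigma)-\ell-k)$. In particular, $\cH$ has
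a critical point whenever $\ell>\chi(\Sigma)$.
\end{theorem}

\noindent So, for existence, \eqref{proj} can be dropped if $\ell\ge2$, and
\eqref{sph} can be dropped if $\ell\ge3$. Counts of this kind are known in the
degree theory of mean-field equations (\cite{CL1,CL2}, see also \cite{AWZ}), and
we claim no novelty for the formula in the case of unit strengths. Our argument
in effect makes the $\alpha_i$ complex, as is customary for products of powers of
linear functions (\cite{OT}).

\medskip
Section 2 contains the max-min argument. It relies on a compactness and
deformation property, which is proved in Section 3. Together they give Theorems
\ref{th1}--\ref{th4}. Theorem \ref{th5} is not needed for them and is proved in
Appendix A.

\section{The max-min scheme and the topology of $\Sigma$}

Recall that $G$ is symmetric and smooth off the diagonal, and that in an
isothermal chart, where $g=e^{\varphi}|dz|^2$,
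\begin{equation}\label{green}
G(z,w)=-\frac1{2\pi}\log|z-w|+S(z,w)\qquad\text{with $S$ smooth.}
\end{equation}
(Indeed $(\Delta_z+\Delta_w)S=(e^{\varphi(z)}+e^{\varphi(w)})/|\Sigma|$, and
elliptic regularity applies.) Hence $G=-\frac1{2\pi}\log d_g+O(1)$. After adding
a constant, we may assume that $G\ge0$.

\medskip
For each $j\in\cN$ we shall choose a loop $\sigma_j:\bS^1\to\Sigma\setminus P$ and
a continuous map $\cP_j:\Sigma\setminus P\to\bS^1$, with fiber
$L_j=\cP_j^{-1}(1)$. We shall also choose sets $I_1,\dots,I_\ell\subset\cN$. The
requirements are as follows, with closures taken in $\Sigma$.
\begin{itemize}
\item[(a)] The loops $\sigma_j$ have pairwise disjoint images, and
$\deg(\cP_j\circ\sigma_j)\ne0$.
\item[(b)] For $j\ne k$, each point of $\overline{L_j}\cap\overline{L_k}$ is a
source $p_i$ with $j,k\in I_i$. Near it, in some smooth chart, $\overline{L_j}$
and $\overline{L_k}$ are finite unions of rays issuing from $p_i$.
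\item[(c)] $Q(I_i)\le\alpha_i\Gamma(I_i)$ for all $i$.
\end{itemize}
We first show that such a choice yields a stable critical value. By (b), the set
$L=L_1\times\dots\times L_N$ lies in $\cM$.

\begin{lemma}\label{bound}
$\cH$ is bounded from above on $L$.
\end{lemma}

\begin{proof}
Let $j\ne k$, $x\in L_j$ and $y\in L_k$. If $x$ and $y$ are both near a point
$p_i\in\overline{L_j}\cap\overline{L_k}$, they lie on two different rays of a
finite family. Thus $d_g(x,y)\ge\delta\max\{d_g(x,p_i),d_g(y,p_i)\}$ for a fixed
$\delta>0$. For all other pairs, $d_g(x,y)$ is bounded away from $0$ by
compactness. Since $G\ge0$, in both cases
\[
G(x,y)\le C+\sum_{i:\ j,k\in I_i}\min\{G(x,p_i),G(y,p_i)\}.
\]
For $\bx\in L$, write $t_{ij}=G(\xi_j,p_i)\ge0$ and
$J_i(s)=\{j\in I_i:t_{ij}>s\}$. Discarding the terms $-\alpha_i\Gamma_jt_{ij}$
with $j\notin I_i$, we get
\begin{align*}
\cH(\bx)&\le C'+\sum_{i=1}^\ell\Big[\sum_{j,k\in I_i,\ j\ne k}
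\Gamma_j\Gamma_k\min\{t_{ij},t_{ik}\}-\alpha_i\sum_{j\in I_i}\Gamma_jt_{ij}\Big]\\
&=C'+\sum_{i=1}^\ell\int_0^\infty
\big[Q(J_i(s))-\alpha_i\Gamma(J_i(s))\big]\,ds .
\end{align*}
Adding an index $k$ to a nonempty set $J$ adds $2\Gamma_k\Gamma(J)$ to $Q(J)$ and
$\Gamma_k$ to $\Gamma(J)$. As $Q(J)/\Gamma(J)<2\Gamma(J)$, the ratio $Q/\Gamma$
increases. So (c) passes to all subsets of $I_i$, and every integrand is
nonpositive.
\end{proof}

By (a), $\sigma=\sigma_1\times\dots\times\sigma_N$ maps the torus $T=(\bS^1)^N$
into $\cM$. Let $\cF$ be its homotopy class among continuous maps $T\to\cM$, and
set
\[
\cH^*=\sup_{\gamma\in\cF}\ \min_T\ \cH\circ\gamma .
\]
For $\gamma\in\cF$, the map $(\cP_1\times\dots\times\cP_N)\circ\gamma:T\to T$ has
degree $\prod_j\deg(\cP_j\circ\sigma_j)\neq0$, so it takes the value
$(1,\dots,1)$. Hence $\gamma(T)$ meets $L$, and $\cH^*$ is finite by Lemma
\ref{bound}. The next statement is proved in Section 3.

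\begin{proposition}\label{deform}
Assume \eqref{compact}.
\begin{itemize}
\item[(i)] If $\bx^n\in\cM$ and $|\nabla\cH(\bx^n)|\to0$, then every accumulation
point of $(\bx^n)$ in $\Sigma^N$ lies in $\cM$ and is critical. In particular,
the critical set is compact.
\item[(ii)] If $c$ is not a critical value, there are $\eps>0$ and a continuous
flow $(\eta_t)_{t\in\mathbb R}$ on $\cM$ such that $\eta_{2\eps}$ maps
$\{\cH\ge c-\eps\}$ into $\{\cH\ge c+\eps\}$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{maxmin}
If \eqref{compact} and {\rm(a)--(c)} hold, then $\cH^*$ is a $C^1$-stable critical
value.
\end{proposition}

\begin{proof}
If $\cH^*$ were not critical, we could apply (ii) with $c=\cH^*$ and pick
$\gamma\in\cF$ with $\cH\circ\gamma\ge\cH^*-\eps$. Then
$\eta_{2\eps}\circ\gamma\in\cF$ would contradict the definition of $\cH^*$.

The set $K=K_{\cH^*}$ is compact by (i). Let $U\supset K$ be open in $\cM$ and let
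$\|F_n-\cH\|_{C^1(U)}\to0$. Take $\psi\in C_c^\infty(U)$ equal to $1$ near $K$.
The function $\cH_n=\cH+\psi(F_n-\cH)$ has the form \eqref{H}, with a different
$R$. By what we have just proved, it has a critical point $\bx^n$ at its max-min
level $\cH_n^*$, and $|\cH_n^*-\cH^*|\le\sup|\cH_n-\cH|\to0$. Thus
$\cH(\bx^n)\to\cH^*$ and $|\nabla\cH(\bx^n)|\to0$. By (i), $\bx^n$ approaches $K$,
near which $\cH_n=F_n$. So $F_n$ has a critical point in $U$ for large $n$.
\end{proof}

To obtain Theorems \ref{th1}--\ref{th4}, it remains to arrange (a)--(c). Below,
$\zeta_1,\dots,\zeta_N$ are distinct points of $\bS^1\subset\mathbb C$, and
$\rho>0$ is small. We use the fact that homeomorphic closed surfaces are
diffeomorphic.

\subsection{Surfaces other than $\bS^2$ and $\RP^2$}
By the classification of surfaces, $H_1(\Sigma;\mathbb Z)$ has positive rank and
is generated by smooth simple closed curves, which can be taken to avoid $P$.
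Every homomorphism $H_1(\Sigma;\mathbb Z)\to\mathbb Z$ is induced by a map to
$\bS^1$. So there are a continuous $\cP:\Sigma\to\bS^1$ and one such curve $\tau$
with $\deg(\cP\circ\tau)\ne0$.

A unit normal $\nu$ along $\tau$ returns to its initial value after two turns.
Let $\sigma_j$ be the loop $\exp_\tau(j\rho\nu)$, run over these two turns. It
stays at distance $j\rho$ from $\tau$, and
$\deg(\cP\circ\sigma_j)=2\deg(\cP\circ\tau)$. Take $\cP_j=\zeta_j^{-1}\cP$ and
$I_1=\dots=I_\ell=\emptyset$. The sets $\overline{L_j}\subset\cP^{-1}(\zeta_j)$
are pairwise disjoint, so (a)--(c) hold.

\subsection{The projective plane and the sphere}
Assume first that $\Sigma=\RP^2$. We may suppose that \eqref{proj} holds for
$i=1$ and that $p_1=[0:0:1]$. Take
\[
\cP_j([x:y:w])=\zeta_j^{-1}\,\frac{x+{\rm i}y}{x-{\rm i}y},\qquad
\sigma_j(e^{{\rm i}\theta})=[j\rho\cos\theta:j\rho\sin\theta:1].
\]
Then $\deg(\cP_j\circ\sigma_j)=2$. The sets $\overline{L_j}$ are distinct
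projective lines through $p_1$, so they meet only there. Thus (a)--(c) hold with
$I_1=\cN$ and $I_i=\emptyset$ for $i\ge2$.

\medskip
Now let $\Sigma=\bS^2$. The graph with vertices $1,\dots,\ell$ and one edge from
each $i$ to $r(i)$ can be drawn in $\mathbb C$ with polygonal edges and no
crossings. Indeed, if $r$ is onto, the graph is a disjoint union of cycles.
Otherwise, delete a vertex $i$ outside the range of $r$, draw the rest by
induction, and attach $i$ again by a short segment issuing from $r(i)$.

Replace the edge from $i$ to $r(i)$ by nearby polygonal arcs $A_j$, one for each
$j\in\cN_i$, so that all the arcs meet each other and the vertices only at their
endpoints. Diffeomorphisms of $\bS^2$ act transitively on $\ell$-tuples of
distinct points. We may therefore identify $\Sigma$ with $\mathbb C\cup\{\infty\}$
in such a way that $p_i$ is the vertex $i$.

For $j\in\cN_i$, the Schoenflies theorem gives a homeomorphism $f_j$ of
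$\mathbb C\cup\{\infty\}$ taking $A_j$ onto $[0,\infty]$. Let $\cP_j=f_j/|f_j|$,
and let $\sigma_j$ be the circle of radius $j\rho$ about $p_i$. This circle
separates the two endpoints of $A_j$, so $\deg(\cP_j\circ\sigma_j)=\pm1$.
Moreover $\overline{L_j}=A_j$, and the arcs ending at $p_i$ are exactly those with
index in $\tilde\cN_i$. By \eqref{sph}, (a)--(c) hold with $I_i=\tilde\cN_i$.

\section{A compactness and deformation property}

Here we prove Proposition \ref{deform}. A smooth vector field $Y$ on $\Sigma$
induces the smooth vector field $\hat Y(\bx)=(Y(\xi_1),\dots,Y(\xi_N))$ on
$\Sigma^N$. The following lemma treats collisions and regular points alike.

\begin{lemma}\label{local}
Assume \eqref{compact}, and let $\ba\in\Sigma^N$ be any point other than a
critical point of $\cH$ in $\cM$. Then there are a smooth vector field $Y$ on
$\Sigma$, vanishing on $P$, and an open neighborhood $U$ of $\ba$ in $\Sigma^N$
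such that $d\cH(\hat Y)\ge1$ on $U\cap\cM$.
\end{lemma}

\begin{proof}
Since $Y$ can be multiplied by any real constant, it suffices to find $Y$ for
which $d\cH(\hat Y)$ has a nonzero limit at $\ba$. If $\ba\in\cM$, the points
$a_j$ are distinct and outside $P$, so we can arrange that
$\hat Y(\ba)=\nabla\cH(\ba)\ne0$.

If $\ba\notin\cM$, there is $q\in\Sigma$ such that, with $J=\{j:a_j=q\}$, either
\[
q=p_i\ \text{ and }\ J\ne\emptyset,\qquad\text{or}\qquad
q\notin P\ \text{ and }\ \#J\ge2 .
\]
Put $\alpha=\alpha_i$ in the first case and $\alpha=0$ in the second. Let $z$ be
an isothermal coordinate centered at $q$, and write $z_j=z(\xi_j)$. Choose $Y$ to
generate the dilations $z\mapsto e^tz$ near $q$, and to vanish near all the points
of $P\cup\{a_1,\dots,a_N\}$ other than $q$.

Near $\ba$, the field $\hat Y$ moves only the $\xi_j$ with $j\in J$. By
\eqref{green}, the terms of $\cH$ that involve these variables add up to
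\begin{equation}\label{cluster}
-\frac1{2\pi}\sum_{j,k\in J,\ j\ne k}\Gamma_j\Gamma_k\log|z_j-z_k|
+\frac\alpha{2\pi}\sum_{j\in J}\Gamma_j\log|z_j|+W(\bx),
\end{equation}
where $W$ is $C^1$ in a neighborhood of $\ba$ in $\Sigma^N$. Each logarithm has
derivative exactly $1$ along $\hat Y$, while $dW(\hat Y)\to0$ because
$\hat Y(\ba)=0$. Therefore
\begin{equation}\label{virial}
d\cH(\hat Y)(\bx)\to\frac{\alpha\Gamma(J)-Q(J)}{2\pi}
\qquad\text{as }\bx\to\ba,\ \bx\in\cM .
\end{equation}
The limit is nonzero by \eqref{compact} in the first case, and because $Q(J)>0$
in the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
Since $\hat Y$ is bounded, Lemma \ref{local} keeps $|\nabla\cH|$ away from $0$ on
$U\cap\cM$. This gives (i).

For (ii), the set of critical values is compact by (i), so it misses some
interval $[c-\eps,c+\eps]$. The closure $Z$ of $\{|\cH-c|\le\eps\}$ in $\Sigma^N$
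is compact and contains no critical point. Cover it by finitely many sets $U_m$
from Lemma \ref{local}, with corresponding fields $Y_m$. Choose nonnegative
$\psi_m\in C_c^\infty(U_m)$ with $\sum_m\psi_m=1$ on $Z$, and set
\[
V=\sum_m\psi_m\hat Y_m .
\]
This is a smooth vector field on the compact manifold $\Sigma^N$, so it has a
global flow $\eta_t$. Along a trajectory $\bx(t)$, each component $\xi_j(t)$
solves the equation
\[
\dot x=\sum_m\psi_m(\bx(t))\,Y_m(x),\qquad x\in\Sigma,
\]
and so does each constant $p_i$. Solutions that are distinct at $t=0$ remain
distinct, hence $\eta_t$ preserves $\cM$.

On $\cM$ we have $d\cH(V)\ge\sum_m\psi_m$. Thus $\cH$ is nondecreasing along the
flow, and it grows at rate at least $1$ while $|\cH-c|\le\eps$. This gives (ii).
\end{proof}

The proof of Theorems \ref{th1}--\ref{th4} is complete.

\appendix
\section{Proof of Theorem \ref{th5}}

We identify $1$-forms with vector fields by the metric. The total index is
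defined for every continuous vector field on $\cM$ with compact zero set. It
vanishes if there are no zeros, and it is invariant under homotopies whose zeros
stay in a compact set. No orientation is needed for this.

Fix an isothermal coordinate $z$ centered at each $p_i$, and a smooth $1$-form
$\vartheta$ on $\Sigma\setminus P$ equal to $d\arg z$ near each $p_i$. For
$s\in[0,1]$, let $\cH_s$ be the function \eqref{H} with $(1-2s)\alpha_i$ in place
of $\alpha_i$ and $(1-s)R$ in place of $R$. Put
\[
\omega_s=d\cH_s+s(1-s)\sum_{j=1}^N\pi_j^*\vartheta,\qquad\text{where }
\pi_j(\bx)=\xi_j .
\]

We claim that the zeros of the forms $\omega_s$ stay in a compact subset of
$\cM$. Otherwise $\omega_{s_n}(\bx^n)=0$ with $s_n\to s$ and
$\bx^n\to\ba\notin\cM$. Take $q$, $J$, $\alpha$ and $Y$ as in the proof of Lemma
\ref{local}. Since $\vartheta(Y)$ tends to $0$ at $q$, evaluating $\omega_{s_n}$
on $\hat Y$ gives, as in \eqref{virial},
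\[
(1-2s)\alpha\Gamma(J)=Q(J).
\]
This is impossible if $q\notin P$. So $q\in P$, and then $s\ne0$ by
\eqref{compact}, while $s\le1/2$ because $Q(J)\ge0$. Now replace $Y$ by a field
that generates the rotations $z\mapsto e^{{\rm i}t}z$ near $q$ and is cut off in
the same way. The logarithms in \eqref{cluster} are invariant and
$\vartheta(Y)=1$ near $q$. In the limit we get $s(1-s)\#J=0$, a contradiction.

Hence $\ind(\nabla\cH)=\ind(\nabla\cH_1)$. All the coefficients in $\cH_1$ are
positive, so $\cH_1$ is a smooth function with compact sublevel sets. Its critical
set is compact by the claim. For large $M$, therefore, $D=\{\cH_1\le M\}$ is a
compact manifold and a deformation retract of $\cM$. It contains all the zeros of
$\nabla\cH_1$, and this field points outward along $\partial D$. The
Poincar\'e--Hopf theorem gives
\[
\ind(\nabla\cH_1)=\chi(D)=\chi(\cM).
\]
Finally, forgetting the last of $k+1$ distinct points of $\Sigma\setminus P$ is a
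locally trivial fibration, whose fiber is $\Sigma$ with $\ell+k$ points removed
(\cite{FN}). By multiplicativity of the Euler characteristic,
$\chi(\cM)=\prod_{k=0}^{N-1}(\chi(\Sigma)-\ell-k)$. If $\ell>\chi(\Sigma)$, no
factor vanishes. \qed

\begin{thebibliography}{99}

\bibitem{ABF} M. Ahmedou, T. Bartsch, T. Fiernkranz,
\emph{Equilibria of vortex type Hamiltonians on closed surfaces},
arXiv:2203.13566.

\bibitem{AWZ} M. Ahmedou, L. Wu, L. Zhang,
\emph{The singular Paneitz equation on four-manifolds: refined blow-up analysis
and degree jumps}, arXiv:2611.34424.

\bibitem{CL1} C.-C. Chen, C.-S. Lin,
\emph{Topological degree for a mean field equation on Riemann surfaces},
Comm. Pure Appl. Math. \textbf{56} (2003), 1667--1727.

\bibitem{CL2} C.-C. Chen, C.-S. Lin,
\emph{Mean field equation of Liouville type with singular data: topological
degree}, Comm. Pure Appl. Math. \textbf{68} (2015), 887--947.

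\bibitem{Dap} T. D'Aprile,
\emph{Multiple blow-up solutions for the Liouville equation with singular data},
Comm. Partial Differential Equations \textbf{38} (2013), 1409--1436.

\bibitem{DE} T. D'Aprile, P. Esposito,
\emph{Equilibria of point-vortices on closed surfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 287--321;
arXiv:1502.05579.

\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso,
\emph{Singular limits in Liouville-type equations},
Calc. Var. Partial Differential Equations \textbf{24} (2005), 47--81.

\bibitem{EF} P. Esposito, P. Figueroa,
\emph{Singular mean field equations on compact Riemann surfaces},
Nonlinear Anal. \textbf{111} (2014), 33--65; arXiv:1210.6162.

\bibitem{FN} E. Fadell, L. Neuwirth,
\emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{Kuhl} C. Kuhl,
\emph{Equilibria for the $N$-vortex-problem in a general bounded domain},
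J. Math. Anal. Appl. \textbf{433} (2016), 1531--1560; arXiv:1502.06225.

\bibitem{OT} P. Orlik, H. Terao,
\emph{The number of critical points of a product of powers of linear functions},
Invent. Math. \textbf{120} (1995), 1--14.

\bibitem{Thom} R. Thom,
\emph{Ensembles et morphismes stratifi\'es},
Bull. Amer. Math. Soc. \textbf{75} (1969), 240--284.

\end{thebibliography}

\end{document}
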